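\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\supp}{\mathrm{supp}}

\title{A closed-form example of non-uniqueness for Radon transforms\\
with continuous positive rotation invariant weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goncharov and Novikov (2018) proved that a weighted Radon transform along planes in $\R^3$
can annihilate a non-zero smooth compactly supported function, although its weight is
continuous, strictly positive and rotation invariant. We give a short proof of this theorem.
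The function and the weight are written in terms of elementary functions, and on each plane
their product reduces to an exact derivative. The example extends to $n$-dimensional planes
in $\R^d$, $2\leq n<d$. In a variant of it, the weight is H\"older continuous of every order
less than one.

\medskip
\noindent\textbf{Keywords:} weighted Radon transforms, rotation invariant weights,
non-injectivity

\medskip
\noindent\textbf{AMS Mathematics Subject Classification:} 44A12, 45D05, 53C65
\end{abstract}

\section{Introduction}

The Radon transform with weight $W$ of a function $f$ on $\R^d$, $d\geq 2$, is
\begin{equation}\label{rad}
R_Wf(s,\theta)=\int\limits_{x\theta=s}W(x,\theta)f(x)\,dx,
\quad s\in\R,\ \theta\in\Sp^{d-1},
\end{equation}
where $x\theta$ is the scalar product. All weights below are real-valued and satisfy
\begin{equation}\label{pos}
W\geq c>0,\quad W\in L^\infty(\R^d\times\Sp^{d-1}),
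\end{equation}
for some constant $c$. As in \cite{Qui83}, \cite{GN18}, a weight is called rotation invariant
when
\begin{align}
\label{rot}
&W(x,\theta)=U(|x-(x\theta)\theta|,\,x\theta),\quad x\in\R^d,\ \theta\in\Sp^{d-1},\\
\label{even}
&U\text{ is positive and continuous on }\R^2,\quad U(r,s)=U(-r,s)=U(r,-s).
\end{align}

Quinto \cite{Qui83} showed that $R_W$ is injective on compactly supported $L^2$ functions if
such a weight is sufficiently smooth. For $d=2$, Markoe and Quinto \cite{MQ85} found a
non-injective transform whose weight is bounded and positive, but neither continuous nor
separated from zero. Boman \cite{Bom93} found one whose weight is smooth and satisfies
\eqref{pos}, but is not rotation invariant. For $d=3$, Goncharov and Novikov \cite{GN18}
proved that injectivity can fail under all of the conditions \eqref{pos}--\eqref{even}.
Their result is Theorem~\ref{main} below.

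The proof in \cite{GN18} adapts Boman's method. The function $f$ is a series of oscillating
terms supported in dyadic shells. For planes near the boundary of the support, the weight is
a second series, controlled by upper bounds for oscillatory integrals and lower bounds for
integrals of squares. The other planes require a sign-change lemma, local weights and a
compactness argument. Two partitions of unity join the pieces. The same scheme is applied to
ray transforms in \cite{GN17b}, where it gives weights of class $C^\alpha$, $\alpha<1/16$.
We are not aware of a different proof of Theorem~\ref{main} in the literature.

In this note $f$ and $W$ are given by one formula each, \eqref{f} and \eqref{W}. The equality
$R_Wf\equiv0$ is checked by differentiating a product of two factors. No integral has to be
estimated, and there are no series or partitions of unity. Only calculus is used.

Two ideas are borrowed. From \cite{Bom93}, \cite{GN18} we keep the general picture: $f$
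oscillates faster and faster towards the unit sphere (radially, as in \cite{GN18}), so that a
small perturbation of the weight $1$ can cancel its integrals. From the construction of an
embedded eigenvalue by von Neumann and Wigner \cite{vNW29} (see
\cite[Section XIII.13]{RS78}) we take the device of multiplying $\sin p$ by an amplitude that
depends on $p$ through $2p-\sin 2p$; see Remark~\ref{origin}. We also note that, for radial
$f$, the equation $R_Wf=0$ is a Volterra equation of the first kind. Examples of
non-uniqueness for such equations are given in \cite{KC12}; we know that paper only from its
abstract and make no use of it.

Section~\ref{s.prelim} collects the elementary facts that we need. The example is presented
in Section~\ref{s.main} and verified in Section~\ref{s.proof}. Sections~\ref{s.ext} and
\ref{s.holder} contain two extensions, on which Theorem~\ref{main} does not depend.

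\section{Some preliminaries}\label{s.prelim}

\paragraph{Notations.} We write $B$ for the open unit ball of $\R^3$, $\overline B$ for its
closure, and $C_0^\infty$ for the class of smooth functions with compact support.

\paragraph{Integration over planes.} On the plane $x\theta=s$ in $\R^3$ we have
$|x|^2=s^2+r^2$, where $r=|x-s\theta|$. For continuous compactly supported $F$, polar
coordinates therefore give
\begin{equation}\label{polar}
\int\limits_{x\theta=s}F(|x|^2)\,dx=2\pi\int\limits_0^\infty F(s^2+r^2)\,r\,dr
=\pi\int\limits_{s^2}^\infty F(t)\,dt.
\end{equation}

\paragraph{An auxiliary function.} Put
\begin{equation}\label{lam}
\lambda(p)=\sqrt{p-\sin p\cos p},\quad p>1.
\end{equation}
The derivative of $p-\sin p\cos p$ is $2\sin^2p$, and $|\sin p\cos p|\leq 1$. Hence
\begin{equation}\label{lam.prop}
\lambda'(p)=\frac{\sin^2p}{\lambda(p)},\qquad \lambda(p)\geq\sqrt{p-1}.
\end{equation}

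\section{Main result for $d=3$}\label{s.main}

\begin{thm}[Goncharov and Novikov \cite{GN18}]\label{main}
For $d=3$, one can find a weight $W$ with properties \eqref{pos}--\eqref{even} and a
spherically symmetric $f\in C_0^\infty(\R^3)$, $f\not\equiv0$,
$\supp\,f\subseteq\overline B$, for which
\begin{equation}\label{zero}
R_Wf(s,\theta)=0\quad\text{for all }s\in\R,\ \theta\in\Sp^2.
\end{equation}
\end{thm}

We write $f$ and $W$ in the variables
\begin{equation}\label{pq}
p=\frac{17}{1-|x|^2},\qquad q=\frac{17}{1-(x\theta)^2},\qquad x\in B,\ \theta\in\Sp^2.
\end{equation}
Since $|x\theta|\leq|x|<1$, we have $17\leq q\leq p<\infty$. The only role of the number $17$
is to ensure that $\lambda(p)\geq4$.

\subsection{Construction of $f$}
Set
\begin{equation}\label{f}
f(x)=\begin{cases}
p^2e^{-\lambda(p)}\sin p, & |x|<1,\\
0, & |x|\geq1.
\end{cases}
\end{equation}

\begin{lem}\label{lem.f}
The function \eqref{f} is spherically symmetric, supported in $\overline B$, not identically
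zero, and infinitely differentiable on $\R^3$.
\end{lem}

\subsection{Construction of $W$}
Set
\begin{equation}\label{W}
W(x,\theta)=\begin{cases}
1+\dfrac{(\cos p-\cos q)\sin p}{\lambda(p)}, & |x|<1,\\[2mm]
1, & |x|\geq1.
\end{cases}
\end{equation}

\begin{lem}\label{lem.W}
The weight \eqref{W} satisfies \eqref{rot}, \eqref{even}, and $1/2\leq W\leq3/2$.
\end{lem}

To obtain Theorem~\ref{main} it suffices to check these two lemmas and formula \eqref{zero}.
This is done in Section~\ref{s.proof}.

\begin{rem}\label{origin}
The formulas can be found as follows. On a fixed plane, $q$ is constant and $p$ runs from $q$
to $\infty$. If $A(p)\to0$ as $p\to\infty$, then $A(p)(\cos q-\cos p)$ vanishes at both ends
of this interval. So its derivative
\[
A(p)\sin p\cdot\Bigl(1-\frac{A'(p)}{A(p)\sin p}\,(\cos p-\cos q)\Bigr)
\]
has integral zero. The factor $A(p)\sin p$ does not depend on the plane and, up to a
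Jacobian, is taken as $f$. The bracket is taken as $W$. It has no poles if $A$ is a smooth
positive function of $p-\sin p\cos p$; this is the device of \cite{vNW29}. Finally, $A$ should
decay faster than any power, to make $f$ smooth, but more slowly than any exponential, to let
$W$ tend to $1$. This suggests $A=e^{-\lambda}$.
\end{rem}

\section{Extensions}\label{s.ext}

\subsection{The case of $R_W^{d,n}$}
For an $n$-dimensional plane $P\subset\R^d$, let $x_P$ be its point nearest to the origin,
and let
\[
R_W^{d,n}f(P)=\int\limits_PW(x,P)f(x)\,dx.
\]
Write the function \eqref{f} as $g(|x|^2)$, and let $U$ correspond to the weight \eqref{W} as
in \eqref{rot}. For $n\geq2$ we split vectors of $\R^n$ as
$z=(z',z'')\in\R^2\times\R^{n-2}$ and put
\begin{equation}\label{Un}
U_n(r,s)=\int\limits_{\Sp^{n-1}}U\bigl(r|\omega'|,\sqrt{s^2+r^2|\omega''|^2}\,\bigr)\,d\omega,
\end{equation}
where $d\omega$ is the uniform probability measure. In particular, $U_2=U$.

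\begin{cor}\label{cor}
Let $2\leq n<d$, $W_n(x,P)=U_n(|x-x_P|,|x_P|)$ for $x\in P$, and $f_d(x)=g(|x|^2)$ for
$x\in\R^d$. Then $W_n$ is continuous and invariant under $O(d)$, $1/2\leq W_n\leq3/2$,
$0\not\equiv f_d\in C_0^\infty(\R^d)$, and $R^{d,n}_{W_n}f_d\equiv0$.
\end{cor}

Indeed, $W_n$ inherits its properties from $U$, and $g$ is smooth by
Subsection~\ref{ss.f}. Put $s=|x_P|$ and $\sigma=\sqrt{s^2+|z''|^2}$. When a function is
integrated against a radial one, it may be replaced by its spherical mean. Thus
\[
R^{d,n}_{W_n}f_d(P)=\int\limits_{\R^n}U_n(|z|,s)\,g(s^2+|z|^2)\,dz
=\int\limits_{\R^{n-2}}\int\limits_{\R^2}U(|z'|,\sigma)\,g(\sigma^2+|z'|^2)\,dz'\,dz'',
\]
and the inner integral equals $R_Wf(\sigma,\theta)=0$.

The case $n=2$ corresponds to \cite[Corollary 1]{GN18}. Slicing a plane into planes of lower
dimension was used to transfer non-uniqueness in \cite{GN17a}; in \eqref{Un} we also average
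over the direction of the slices. Our formulas do not cover $n=1$, for which see
\cite{GN17b}.

\subsection{The case of H\"older weights}

\begin{prop}\label{holder}
In Theorem~\ref{main} one can choose $f$ and $W$ so that, in addition,
$W\in C^\alpha(\R^3\times\Sp^2)$ for every $\alpha\in(0,1)$.
\end{prop}

Only the choice of $p$, $q$ and $\lambda$ has to be changed; see Section~\ref{s.holder}.
For comparison, the injectivity theorem of \cite{Qui83} applies in $\R^3$ to weights of class
$C^1$ satisfying \eqref{pos}--\eqref{even}, as noted in \cite[Section 1]{GN18}.

\section{Proofs of Lemmas~\ref{lem.f},~\ref{lem.W} and formula \eqref{zero}}\label{s.proof}

\subsection{Proof of Lemma~\ref{lem.f}}\label{ss.f}
We have $f(x)=g(|x|^2)$, where $g(t)=p^2e^{-\lambda(p)}\sin p$ with $p=17/(1-t)$ for
$0\leq t<1$, and $g(t)=0$ for $t\geq1$. Also $f(0)\neq0$, since $\sin17\neq0$. It remains to
check that $g$ is smooth at $t=1$.

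Since $dp/dt=p^2/17$ and $\lambda'=\sin^2p/\lambda$, each derivative of $g$ on $[0,1)$ is
$e^{-\lambda(p)}$ times a polynomial in $p$, $1/\lambda(p)$, $\sin p$, $\cos p$. By
\eqref{lam.prop} it is $O(p^Ne^{-\sqrt{p-1}})$ for some $N$, and so it tends to $0$ as
$t\uparrow1$. Hence $g$ and $f$ are smooth. \qed

\subsection{Proof of Lemma~\ref{lem.W}}\label{ss.W}
For $r^2+s^2<1$ let $U(r,s)$ be the first line of \eqref{W} with $p=17/(1-r^2-s^2)$,
$q=17/(1-s^2)$, and let $U=1$ elsewhere. Then \eqref{rot} holds, because
$|x|^2=|x-(x\theta)\theta|^2+(x\theta)^2$, and $U$ is even in each variable. In the open unit
disc $U$ is continuous and
\[
|U-1|\leq\frac{2}{\lambda(p)}\leq\frac{2}{\sqrt{p-1}}\leq\frac12 .
\]
As $r^2+s^2\uparrow1$ we have $p\to\infty$, so the same inequality gives $U\to1$. Thus $U$ is
continuous on $\R^2$. \qed

\subsection{Proof of formula \eqref{zero}}\label{ss.zero}
If $|s|\geq1$, then $f$ vanishes on the plane $x\theta=s$. Let $|s|<1$. On this plane
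$q=17/(1-s^2)$ is constant. We apply \eqref{polar} and substitute $t=1-17/p$,
$dt=17p^{-2}dp$. Since $\lambda'=\sin^2p/\lambda$, we get
\begin{align*}
R_Wf(s,\theta)
&=17\pi\int\limits_q^\infty e^{-\lambda(p)}
\Bigl(\sin p+\frac{\sin^2p}{\lambda(p)}\,(\cos p-\cos q)\Bigr)\,dp\\
&=17\pi\int\limits_q^\infty\frac{d}{dp}\Bigl(e^{-\lambda(p)}(\cos q-\cos p)\Bigr)\,dp=0,
\end{align*}
because $\cos q-\cos p=0$ at $p=q$, and $e^{-\lambda(p)}\to0$ as $p\to\infty$.

This establishes \eqref{zero}, and with it Theorem~\ref{main}. \qed

\section{Proof of Proposition~\ref{holder}}\label{s.holder}

Let $r=|x-(x\theta)\theta|$ and $s=x\theta$, so that $r^2+s^2=|x|^2$. In this section we
replace \eqref{lam} and \eqref{pq}, for $r^2+s^2<1$, by
\[
p=\exp\frac{5}{1-r^2-s^2},\qquad q=\exp\frac{5}{1-s^2},\qquad
\lambda(p)=\ln^2\mu,\quad\text{where }\mu=p-\sin p\cos p.
\]
Then $e^5\leq q\leq p$, $\mu\geq p-1>147$, and
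\[
\lambda'(p)=\varepsilon(p)\sin^2p,\qquad
\varepsilon(p)=\frac{4\ln\mu}{\mu}\in\Bigl(0,\frac14\Bigr),\qquad
|\varepsilon'(p)|\leq\frac{8\ln\mu}{\mu^2}\leq\varepsilon(p).
\]
For $r^2+s^2<1$ put
\[
f(x)=p\,(\ln p)^2e^{-\lambda(p)}\sin p,\qquad
V(r,s)=\varepsilon(p)(\cos p-\cos q)\sin p.
\]
Extend $f$ and $V$ by zero, and define $W$ by \eqref{rot} with $U=1+V$.

The three steps of Section~\ref{s.proof} carry over. With $t=|x|^2$ we now have
$dp/dt=p(\ln p)^2/5$. So each $t$-derivative of $f$ is $e^{-\lambda}$ times a polynomial in
$p$, $\ln p$, $\ln\mu$, $1/\mu$, $\sin p$, $\cos p$. Since $e^{-\lambda}=\mu^{-\ln\mu}$
decays faster than any power of $p$, the non-zero radial function $f$ is smooth. Next,
$|V|\leq2\varepsilon(p)<1/2$ and $\varepsilon(p)\to0$ as $p\to\infty$, which gives
\eqref{pos} and \eqref{even}. Finally, $R_Wf(s,\theta)=0$ for $|s|\geq 1$, while for $|s|<1$
\[
R_Wf(s,\theta)=5\pi\int\limits_q^\infty
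\frac{d}{dp}\Bigl(e^{-\lambda(p)}(\cos q-\cos p)\Bigr)\,dp=0.
\]

We turn to H\"older continuity. We have $|\partial_pV|\leq4\varepsilon(p)$ and
$|\partial_qV|\leq\varepsilon(p)$. Since $q\leq p$, the gradients of $p$ and $q$ with respect
to $(r,s)$ both have length at most $p(\ln p)^2$. Hence, in the open unit disc,
\[
|V|\leq C\,\frac{\ln p}{p},\qquad|\nabla V|\leq C(\ln p)^3,
\]
with an absolute constant $C$. Fix $\alpha\in(0,1)$ and put $m=1/\alpha>1$,
$Y=|V|^{m-1}V$. Then
\[
|\nabla Y|=m|V|^{m-1}|\nabla V|\leq mC^m\,p^{1-m}(\ln p)^{m+2},
\]
which is bounded in the disc. As $Y$ is continuous on $\R^2$ and vanishes outside the disc,
it is Lipschitz on $\R^2$. Therefore $V=\mathrm{sgn}(Y)|Y|^\alpha$ belongs to
$C^\alpha(\R^2)$. The map $(x,\theta)\mapsto(r,s)$ is Lipschitz on bounded sets, and $W=1$
for $|x|\geq1$. It follows that $W\in C^\alpha(\R^3\times\Sp^2)$. \qed

\end{document}
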